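\documentclass[11pt,oneside]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\step}[1]{\medskip\noindent\underline{\textit{#1}}}
\newcommand\blfootnote[1]{\begingroup\renewcommand\thefootnote{}\footnote{#1}%
\addtocounter{footnote}{-1}\endgroup}

\title{On vertex-transitive realizations of homotopy types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a finite connected simplicial complex. We construct a finite simplicial complex that contains $K$ as a deformation retract and has a group of automorphisms acting freely and transitively on its vertices. Hence a finite complex has the homotopy type of a vertex-transitive complex if and only if its components are homotopy equivalent to one another. This solves a problem of Adamaszek, who realized $K$ as a wedge summand. We also solve the corresponding problems for facet-transitive complexes and for finite topological spaces.
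\end{abstract}

\section{Introduction}
\blfootnote{2020 Mathematics Subject Classification: 05E18, 05E45, 55P15, 20B25, 57Q10, 06A11.}
\blfootnote{Keywords: vertex-transitive complex, homotopy type, realization problem, finite spaces, Suzuki groups.}

A finite simplicial complex is vertex-transitive if its automorphism group is transitive on its vertices. The topology of these complexes has been studied since J. Kahn, M. Saks and D. Sturtevant related it to evasiveness in \cite{kss}. The basic observation is that a vertex-transitive group has no fixed point unless the complex is a simplex. Thus a vertex-transitive complex is a simplex as soon as it is strongly collapsible \cite{bm}, or CAT(0) in the equilateral metric \cite{ab}. On the other hand, \cite{kss} reports an acyclic example, due to R. Oliver, which is not a simplex, and F.H. Lutz found contractible ones in \cite{lutz}.

The general realization problem was considered by M. Adamaszek in \cite{ada}: which homotopy types are represented by vertex-transitive complexes? He proved that for every finite connected complex $K$ some vertex-transitive complex is homotopy equivalent to a wedge of copies of $K$ and circles. His complex can be taken to be the clique complex of a Cayley graph, or to be facet-transitive. To our knowledge this is the best general result. It does not decide whether $K$ itself occurs.

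Our construction resembles one of P.J. Chocano, M.A. Mor\'on and F.R. Ruiz del Portal \cite{cmr}. They separate the symmetry of a finite space from its weak homotopy type by gluing a different homotopically trivial space to each point. The added pieces record the position of each point, but the homotopy groups do not see them. In \cite{cmr} this serves to remove symmetries. We aim to create them: our homotopically trivial pieces record the position in $K$ on \emph{pairs} of vertices, so that the vertices themselves can all be made alike.

From now on simplicial complexes and groups of symmetries are finite. A \emph{Cayley complex} on a group $G$ is a simplicial complex $\Delta$ with vertex set $G$ that is invariant under left multiplication. Its \emph{difference set} is $S(\Delta)=\{x^{-1}y \mid \{x,y\}\in\Delta\}$. This set contains $1$ and is closed under inversion. We call $\Delta$ \emph{wide} if $S(\Delta)S(\Delta)\neq G$, that is, if its graph has diameter at least $3$.

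The following result supplies the material for the homotopically trivial pieces.

\begin{lem}\label{lem:wide} There exists a wide contractible Cayley complex.
\end{lem}

With its help we prove our main result.

\begin{thm}\label{thm:main} Let $K$ be a connected simplicial complex. There exists a Cayley complex $Y_K$ that contains $K$ as a full subcomplex and such that the inclusion $K\to Y_K$ is a simple homotopy equivalence. In particular, $K$ is a strong deformation retract of a vertex-transitive complex.
\end{thm}

This gives a complete answer to the problem. A complex is facet-transitive if its automorphism group is transitive on its maximal simplices.

\begin{cor}\label{cor:class} For a simplicial complex $K$ the following are equivalent.
\begin{enumerate}
\item $K$ is homotopy equivalent to a vertex-transitive complex.
\item $K$ is homotopy equivalent to a facet-transitive complex.
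\item The connected components of $K$ are homotopy equivalent to one another.
\end{enumerate}
\end{cor}

\begin{cor}\label{cor:groups} Every finitely presented group is the fundamental group of a vertex-transitive complex, which can be chosen aspherical if the group has a finite classifying space. If $F_1,\dots,F_n$ are finitely generated Abelian groups, there is a connected vertex-transitive complex $Y$ with $H_i(Y)\cong F_i$ for $1\le i\le n$ and $H_i(Y)=0$ for $i>n$.
\end{cor}

A homogeneous finite $T_0$ space is discrete. If homogeneity is required only on the dense set of open points, then no restriction on connected weak homotopy types remains.

\begin{cor}\label{cor:finite} Every connected finite $T_0$ space is weak homotopy equivalent to a finite $T_0$ space whose group of homeomorphisms is transitive on its open points.
\end{cor}

Two ideas come from earlier work. Recognizing an edge of $K$ from a difference of group elements is the Golomb ruler idea of \cite{ada}. The graph on which a Suzuki group acts in Section \ref{sec:lemma} is a variant of the one used by R. Oliver and Y. Segev \cite{os} to construct fixed point free actions on acyclic $2$-complexes.

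Section \ref{sec:prelim} collects the results that we quote. Section \ref{sec:examples} explains the strategy through examples and introduces the pieces, which we call tags. We prove Lemma \ref{lem:wide} in Section \ref{sec:lemma} and construct a tag in Section \ref{sec:tag}. Section \ref{sec:main} contains the proofs of Theorem \ref{thm:main} and its corollaries.

\section{Preliminaries}\label{sec:prelim}

Simplices are non-empty, and we regard a simplicial complex as a poset under inclusion. Topological statements about a finite poset refer to its order complex, which is weak homotopy equivalent to the associated finite $T_0$ space \cite{mccord}. In particular, ``contractible'' is always meant in this sense. Comparable order-preserving maps are homotopic, and a poset with a maximum is contractible.

\begin{thm}[\cite{mccord,quillen,barmak}]\label{thm:fibre} Let $f:P\to Q$ be an order-preserving map of finite posets. If all the posets $f^{-1}(Q_{\le y})$ are contractible, or all the posets $f^{-1}(Q_{\ge y})$ are contractible, then $f$ induces a simple homotopy equivalence.
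\end{thm}

\begin{df} A \emph{bipartite complex} on a pair of finite sets $(V_0,V_1)$ is a set $R$ of pairs $(\alpha,\beta)$ of non-empty subsets $\alpha\subseteq V_0$, $\beta\subseteq V_1$, which is closed under replacing $\alpha$ and $\beta$ by non-empty subsets. It is ordered by inclusion in both entries. A \emph{bipartite Cayley complex} on $G$ is a bipartite complex on $(G,G)$ that is invariant under simultaneous left multiplication. Its difference set is $D(R)=\{x^{-1}y\mid(\{x\},\{y\})\in R\}$.
\end{df}

We write $\Sigma(V)$ for the full simplex on $V$. Given complexes $K$ and $L$, the simplices of $K\boxtimes L$ are the subsets of $V(K)\times V(L)$ whose two projections are simplices. Given bipartite complexes $R$ and $R'$, we define $R\boxtimes R'$ in the same way: it consists of the pairs whose two projections lie in $R$ and $R'$. For Cayley complexes we have $S(\Delta\boxtimes\Delta')=S(\Delta)\times S(\Delta')$ and $D(R\boxtimes R')=D(R)\times D(R')$.

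\begin{lem}\label{lem:basic}
\begin{enumerate}
\item The projections induce homotopy equivalences $K\boxtimes L\to K\times L$ and $R\boxtimes R'\to R\times R'$.
\item If $f_0:V_0\to V(K)$ and $f_1:V_1\to V(K)$ are surjective, then the bipartite complex $\{(\alpha,\beta)\mid f_0(\alpha)\cup f_1(\beta)\in K\}$ is homotopy equivalent to $K$.
\end{enumerate}
\end{lem}
\begin{proof} Apply Theorem \ref{thm:fibre} to the projections and to $(\alpha,\beta)\mapsto f_0(\alpha)\cup f_1(\beta)$. Every lower fibre has a maximum. It is given by Cartesian products in the first case, and it is $(f_0^{-1}(\tau),f_1^{-1}(\tau))$ over $\tau\in K$ in the second.
\end{proof}

\begin{thm}[\cite{oliver}]\label{thm:oliver} A finite group $A$ acts smoothly on some disk without a global fixed point if and only if there are no subgroups $P\trianglelefteq H\trianglelefteq A$ such that $P$ and $A/H$ have prime power order and $H/P$ is cyclic.
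\end{thm}
Such an action is simplicial for some triangulation of the disk \cite{illman}.

\begin{thm}[{\cite{suzuki}, \cite[Chapter XI]{hb}}]\label{thm:suzuki} Let $q\geq 8$ be an odd power of $2$. The Suzuki group $G=Sz(q)$ has order $q^2(q-1)(q^2+1)$ and $q+3$ conjugacy classes, and it has the following properties.
\begin{enumerate}
\item $G$ is doubly transitive on a set $\Omega$ of $q^2+1$ points, and only the identity fixes three points. The stabilizer of $\infty\in\Omega$ is a Frobenius group $B=U\rtimes H_0$. Its kernel $U$ acts regularly on $\Omega\setminus\{\infty\}$ and has normalizer $B$. The group $H_0$ is cyclic of order $q-1$ and is the stabilizer of $\infty$ and a second point $0$.
\item There are cyclic subgroups $H_1,H_2$ of orders $q\pm\sqrt{2q}+1$. The orders of $U,H_0,H_1,H_2$ are pairwise coprime, and every non-trivial element lies in exactly one conjugate of one of these four groups.
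\item The normalizer $N_i$ of $H_i$ is a Frobenius group with kernel $H_i$ and cyclic complement $C_i$, where $|C_0|=2$ and $|C_1|=|C_2|=4$.
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:suzuki} We will use some direct consequences. The involution $w\in C_0$ interchanges $\infty$ and $0$, so $N_0\cap B=H_0$, and $G$ is the disjoint union of $B$ and the cosets $uwB$ with $u\in U$. A non-trivial element of $2$-power order fixes exactly one point of $\Omega$. The centralizer of $x\ne1$ normalizes the subgroup in (2) that contains $x$. By the Frobenius property it lies in that subgroup, so its order is at most $q^2$. Hence $x\neq1$ has at most $q^2$ square roots. The identity has at most $q^4$, since they lie in conjugates of $U$.
\end{rem}

Finally, let $\Z_\ell$ denote the $\ell$-adic integers. A $\Z_\ell G$-lattice is projective if its restriction to a Sylow $\ell$-subgroup is projective. Two projective $\Z_\ell G$-lattices with the same character are isomorphic \cite[Section 16.1]{serre}.

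\section{Examples and motivation of the proof of Theorem \ref{thm:main}}\label{sec:examples}

\begin{ex}\label{ex:ruler} Place the vertices of $K$ in $\Z/N$ so that the differences of ordered pairs of distinct vertices are all different. The translates of $K$ form a Cayley complex. Every edge determines the edge of $K$ from which it comes, so this complex consists of $N$ copies of $K$ glued along vertices. It differs from $K$ in two ways. Each simplex of positive dimension is repeated, with the repetitions indexed by a discrete set. Moreover, the identification of vertices creates loops.
\end{ex}

To remove the first defect we index the repetitions by a contractible poset. This is the purpose of the following notion.

\begin{df} A \emph{tag} is a triple $(\Gamma,\Delta,R)$, where $\Delta$ is a contractible Cayley complex on $\Gamma$ and $R$ is a contractible bipartite Cayley complex on $\Gamma$, such that:
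\begin{itemize}
\item[(T1)] $\alpha\in\Delta$ and $\beta\in\Delta$ for every $(\alpha,\beta)\in R$;
\item[(T2)] the sets $S(\Delta)$, $D(R)$ and $D(R)^{-1}$ are pairwise disjoint.
\end{itemize}
\end{df}

\begin{ex} Given a tag, add to $\Delta$ the simplices $\alpha\cup\beta$ with $(\alpha,\beta)\in R$. By (T2), these simplices are new and $\alpha\cup\beta$ determines $(\alpha,\beta)$. We have therefore attached a cylinder $R\times[0,1]$ to $\Delta$ along its two ends, and the result has the homotopy type of a circle. Thus $\Delta$ behaves like a point and $R$ like an oriented edge, although both are invariant under a transitive group. We will use one tag for each edge of a spanning tree of $K$. The second defect of Example \ref{ex:ruler} is then removed by filling one circle for each edge of the tree.
\end{ex}

\begin{rem} The choice of the groups is restricted. If $\Delta$ is contractible, every element of the group stabilizes a simplex by the Lefschetz theorem, so $S(\Delta)$ meets every conjugacy class. Hence an Abelian group carries neither a tag nor a wide contractible Cayley complex. Also, a Cayley complex is not wide if the group is the product of two subgroups that are simplices. We work with Suzuki groups because no two of $B,N_0,N_1,N_2$ have the whole group as their product.
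\end{rem}

\section{Proof of Lemma \ref{lem:wide}}\label{sec:lemma}

We first treat finitely many primes at a time.

\begin{prop}\label{prop:primes} Let $\pi$ be a non-empty finite set of primes. There exists a wide Cayley complex that is $\F_\ell$-acyclic for every $\ell\in\pi$.
\end{prop}

The advantage of finite coefficients is that free modules have sparse bases. The proof is a standard argument with reduced polynomials.

\begin{lem}\label{lem:sparse} Let $G$ be a group with $k$ conjugacy classes, let $M$ be a free $\F_\ell G$-module of rank $3$, and suppose that $z_1,\dots,z_n$ span $M$ over $\F_\ell$. Then $M$ has an $\F_\ell G$-basis $(\sum_i t_{ji}z_i)_{j=1,2,3}$ in which at most $3\sqrt{k|G|}$ of the coefficients $t_{ji}\in\F_\ell$ are non-zero.
\end{lem}
\begin{proof} In a fixed basis of $M$, the three sums form a matrix $\Theta(t)$ over $\F_\ell G$ that depends linearly on $t=(t_{ji})$. It is invertible if and only if $f(t)=\prod_\rho\det\rho(\Theta(t))$ is non-zero, where $\rho$ runs through the irreducible representations of $G$ over $\overline{\F}_\ell$. There are at most $k$ of these and $\sum(\dim\rho)^2\le|G|$. Hence $\deg f\le3\sum\dim\rho\le 3\sqrt{k|G|}$.

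Reduce $f$ modulo the polynomials $t_{ji}^\ell-t_{ji}$ until its degree in each variable is less than $\ell$. This preserves its values on $\F_\ell^{3n}$ and does not increase its degree. The result is non-zero, because some $t$ gives a basis. Choose a monomial in it and set all variables outside that monomial equal to $0$. We obtain a non-zero polynomial in at most $\deg f$ variables, of degree less than $\ell$ in each. It takes a non-zero value at some point with coordinates in $\F_\ell$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:primes}}]
Let $G=Sz(q)$ with $q$ large, and keep the notation of Theorem \ref{thm:suzuki} and Remark \ref{rem:suzuki}. Implied constants depend only on $\pi$. Note that $|G|\sim q^5$, $|B|\sim q^3$ and $|N_i|=O(q)$. We construct a Cayley complex whose only reduced homology is a free module in degree $1$, and then attach three orbits of disks without adding vertices.

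\step{Construction of $W$.} Let $H,H'$ be subgroups of order $O(q)$. There are at most $|H||H'|q^2=O(q^4)$ elements $y$ with $y^{-1}Hy\cap H'\ne1$. There are at most $2|H||B|=O(q^4)$ with $y^{-1}Hy\cap B\neq1$, because then $y\infty$ is fixed by a non-trivial element of $H$. After conjugating $N_1$ and $N_2$, we may therefore assume that they meet $B$, $N_0$ and each other trivially.

Let $p_i\in\Omega$ be the fixed point of $C_i$. We have $p_i\neq\infty$ since $C_i\cap B=1$. For $i=0,1,2$ in turn, choose $b_i$ with $b_i\infty=p_i$ so that
\begin{equation}\label{eq:six}
\text{the six sets }(C_ib_i)^{\pm1}\text{ are pairwise disjoint and miss }B\cup N_0\cup N_1\cup N_2 .
\end{equation}
This is possible. There are $|B|$ candidates for $b_i$, and for each of them $C_ib_i\subseteq b_iB$ misses $B$. An element of $C_ib_i\cap(C_ib_i)^{-1}$ interchanges $\infty$ and $p_i$, and only $q-1$ elements do so. Hence \eqref{eq:six} excludes only $O(q)$ candidates.

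Let $W$ be the Cayley complex generated by the left translates of $B$, $N_i$ and $J_i=C_i\cup C_ib_i$, where $i=0,1,2$. Since $G=B\cup UwB$, it is connected and its graph has diameter at most $3$.

\step{Homology of $W$.} We can build $W$ from the disjoint simplices $yB$ in stages. Each $yN_0$ is attached along its two disjoint faces $yH_0$ and $ywH_0$. Each $yN_1$ and $yN_2$ is attached along its vertices. Each $yJ_i$ is attached along its two disjoint faces $yC_i\subseteq yN_i$ and $yC_ib_i\subseteq yb_iB$. Indeed, by \eqref{eq:six}, an edge between these two faces lies in no other generating simplex.

Let $X$ be the bipartite $G$-graph with vertex set $G/B\sqcup G/N_0\sqcup G/N_1\sqcup G/N_2$ and the following six orbits of edges:
\begin{itemize}
\item for each $yH_0\in G/H_0$, an edge from $yN_0$ to $yB$;
\item for $i=1,2$ and each $y\in G$, an edge from $yN_i$ to $yB$;
\item for $i=0,1,2$ and each $yC_i\in G/C_i$, an edge from $yN_i$ to $yb_iB$.
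\end{itemize}
Send each vertex of $X$ to the barycentre of the corresponding coset, and each edge to the broken line through the barycentres of the corresponding attaching faces. This defines a $G$-map $X\to|W|$. It induces an isomorphism on the relative homology of each stage, and hence on homology.

We claim that the fixed set $X^x$ is a tree if $x$ has prime order. If $x$ is conjugate into $H_1$ or $H_2$, it is one vertex. If $x$ is conjugate into $H_0$, it consists of one vertex of $G/N_0$, the two edges of the first kind at that vertex, and their two ends in $G/B$. Suppose that $x$ is an involution. It fixes exactly one vertex of $G/B$. If it fixes $yN_i$, then it fixes exactly one edge at that vertex, because $N_i$ is a Frobenius group with complement $C_i$. So $X^x$ is a star, and the claim follows.

A finite group acting on a tree without inversions fixes a non-empty subtree. Therefore $X^H$ is a tree whenever $H$ has a normal subgroup of prime order. By the Lefschetz formula, the character of $H_1(X)$ vanishes outside the identity. The graph $X/G$ has first Betti number $6-4+1=3$, so this character is three times the regular one.

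Let $\ell$ be a prime and let $P$ be a Sylow $\ell$-subgroup. Suppose $P\ne1$, and let $X'$ be the union of the trees $X^H$ with $1\neq H\le P$. This family is closed under intersections, so $X'$ is contractible. With coefficients in $\Z_\ell$ we get an exact sequence
$$0\to H_1(X)\to C_1(X,X')\to C_0(X,X')\to0,$$
whose last two terms are free over $\Z_\ell P$. Thus $H_1(X;\Z_\ell)$ is projective over $\Z_\ell P$, which is also true if $P=1$. It is then projective over $\Z_\ell G$, and its character shows that it is free. We conclude that
\begin{equation}\label{eq:free}
H_1(W;\F_\ell)\cong(\F_\ell G)^3\quad\text{and}\quad\widetilde H_j(W;\F_\ell)=0\text{ for }j\ne1 .
\end{equation}

Since the diameter is at most $3$, the closed edge paths at $1$ of length at most $7$ generate $H_1(W)$. Apply Lemma \ref{lem:sparse} to their classes for each $\ell\in\pi$. By the Chinese remainder theorem, lift the coefficients simultaneously to non-negative integers smaller than $\prod_{\ell\in\pi}\ell$. Only $O(q^3)$ of these integers are non-zero. Concatenating paths, we obtain closed edge paths $\gamma_1,\gamma_2,\gamma_3$ of total length $O(q^3)$ whose classes form an $\F_\ell G$-basis of $H_1(W;\F_\ell)$ for every $\ell\in\pi$.

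\step{Construction of $W_1$ and of the element $g$.} Put $S'=S(W)\setminus B$ and $S''=S'\cup Uw\cup wU$. Then $w\in S'$, $|S'|=O(q)$ and $|S''|=O(q^2)$. The set $F=B\cup BS'\cup S'B\cup S''S''$ has $O(q^4)$ elements, so we can fix $g\notin F$. Define
$$U'=\{u\in U\mid uw\notin S(W),\ g\notin uwB,\ g^{-1}\notin uwB\}.$$
Then $1\notin U'$ and $|U\setminus U'|=O(q)$. Hence $U'wB$ contains all but $O(q^4)$ elements of $G$.

Let $W_1$ be obtained from $W$ by adding the translates of the triangles $\{1,u,uw\}$ with $u\in U'$. An equality $uw=(u'w)^{-1}$ would give $u\in U\cap wUw=1$. So each new triangle has exactly one new edge, and that edge lies in no other triangle. Thus $W_1$ collapses to $W$. Moreover,
$$S(W_1)S(W_1)\subseteq F\cup U'wB\cup(U'wB)^{-1},$$
so $g\notin S(W_1)S(W_1)$.

\step{Choice of the disks.} Let $\gamma_j$ have length $m$, where $m\geq3$ because its class is non-zero. Take a triangulated disk $\mathbb D_j$ with boundary vertices $x_i$ and interior vertices $y_i$, for $i\in\Z/m$. Its triangles are $\{x_i,x_{i+1},y_i\}$, $\{y_i,y_{i+1},x_{i+1}\}$ and those of a zigzag triangulation of the polygon $y_1\cdots y_m$. Every vertex has at most six neighbours. We call the edges $\{x_i,y_i\}$ \emph{spokes}. Give the boundary vertices the values in $G$ prescribed by $\gamma_j$.

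We give values in $G$ to the interior vertices of the three disks one at a time, and we denote a vertex and its value by the same letter. An oriented interior edge whose ends have values $a,b$ has the \emph{difference} $a^{-1}b$. Let $S$ be the union of $S(W_1)$ and the differences defined so far, so that $|S|=O(q^3)$. We maintain the following conditions, as far as the values involved are defined.
\begin{itemize}
\item[(a)] The differences of the oriented interior edges, with both orientations counted, are pairwise distinct and lie outside $S(W_1)$.
\item[(b)] $g\notin SS$.
\item[(c)] $x_i^{-1}y_i\in U'wB$ for every spoke.
\item[(d)] If two distinct vertices with values $a,b$ have a common interior neighbour, then $a^{-1}b\notin\{1,g,g^{-1}\}$.
\end{itemize}
They hold at the beginning, because two boundary vertices with a common interior neighbour are consecutive.

Let $y$ be the next value to be chosen, and let $a_1,\dots,a_r$, with $r\le6$, be the values already given to the neighbours. The new differences are the elements $(a_i^{-1}y)^{\pm1}$. We require, for all $i,k$, that
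$$a_i^{-1}y\notin S\cup g^{\pm1}S\cup Sg^{\pm1},\qquad(a_i^{-1}y)(a_k^{-1}y)\notin\{1,g,g^{-1}\},\qquad y^{-1}a_ia_k^{-1}y\neq g .$$
By (d), the elements $a_i^{-1}y$ are distinct and $(a_i^{-1}y)(y^{-1}a_k)\ne g$. Hence these requirements preserve (a) and (b). The first excludes $O(q^3)$ values of $y$. The second excludes $O(q^4)$ values by Remark \ref{rem:suzuki}, because it forbids three values of $(a_k^{-1}y)^2$. The third excludes $O(q^2)$ values. Conditions (c) and (d) exclude $O(q^4)$ and $O(1)$ further values. Since $|G|\sim q^5$, a suitable $y$ exists at every step if $q$ is large.

\step{Construction of $\Delta$ and properties.} For each spoke, write $x_i^{-1}y_i\in u_iwB$ with $u_i\in U'$, and add to $W_1$ the translates of the triangle $\{x_i,x_iu_iw,y_i\}$. Call the result $W_2$. Two edges of each such triangle lie in $W_1$, and the third is a free face by (a). So $W_2$ collapses to $W_1$. Let $\Delta$ be obtained from $W_2$ by adding the translates of all triangles of the three disks. Then $S(\Delta)=S$, so $\Delta$ is wide by (b).

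Let $\mathbb D_j'$ be the union of the boundary of $\mathbb D_j$ and its spokes. It contains every vertex of $\mathbb D_j$. Consider the simplicial map $G\times\bigsqcup_j\mathbb D_j\to\Delta$. By (a), it is injective on interior edges. It is also injective on triangles, since each has at least two interior edges. For the same reason, no triangle is sent into $W_2$. So the map sends $G\times\bigsqcup_j\mathbb D'_j$ into $W_2$, and it sends the remaining simplices bijectively onto those of $\Delta$ outside $W_2$.

Since $\mathbb D_j'$ collapses to the boundary of $\mathbb D_j$, it follows that $H_*(\Delta,W_2;\F_\ell)$ is $(\F_\ell G)^3$, concentrated in degree $2$. The connecting homomorphism sends its basis to the classes of $\gamma_1,\gamma_2,\gamma_3$. For $\ell\in\pi$ it is therefore an isomorphism, and $\Delta$ is $\F_\ell$-acyclic by \eqref{eq:free}.
\end{proof}

We now combine three of these complexes in a polyhedral product.

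\begin{proof}[\textbf{Proof of Lemma \ref{lem:wide}}]
Call a prime $\ell$ \emph{bad} for a complex if the complex is not $\F_\ell$-acyclic. An $\F_2$-acyclic complex has finite reduced integral homology, and so it has finitely many bad primes. Apply Proposition \ref{prop:primes} three times, letting $\pi$ consist each time of $2$ and the bad primes of the complexes already chosen. We obtain connected wide Cayley complexes $\Delta_i$ on groups $G_i$, for $i=1,2,3$, such that each prime is bad for at most one of them.

Let $M_0=\Delta_1\boxtimes\Delta_2\boxtimes\Delta_3$, and let $M_i$ be obtained by replacing the factor $\Delta_i$ by $\Sigma(G_i)$. Any two of $M_1,M_2,M_3$ intersect in $M_0$. Their union $\Delta$ is a Cayley complex on $G_1\times G_2\times G_3$.

By Lemma \ref{lem:basic}, $\pi_1(M_0)=\prod\pi_1(\Delta_i)$, and $\pi_1(M_i)$ is its quotient by the $i$-th factor. The van Kampen theorem shows that $\Delta$ is simply connected. Let $\ell$ be a prime, and assume by symmetry that $\Delta_2$ and $\Delta_3$ are $\F_\ell$-acyclic. Then $M_1$ is $\F_\ell$-acyclic, and so is $\Delta/M_1=M_2/M_0\vee M_3/M_0$. Hence $\Delta$ is $\F_\ell$-acyclic for all $\ell$, and therefore contractible.

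Finally, choose $g_i\notin S(\Delta_i)S(\Delta_i)$. An element of $S(\Delta)$ has its $i$-th coordinate in $S(\Delta_i)$ for at least two indices $i$.For a product of two such elements, some coordinate lies in $S(\Delta_i)S(\Delta_i)$. Thus $(g_1,g_2,g_3)\notin S(\Delta)S(\Delta)$.
\end{proof}

\section{Construction of a tag}\label{sec:tag}

A wide complex allows us to separate $D(R)$ from $S(\Delta)$. To separate $D(R)$ from its inverse we use a group of odd order.

\begin{lem}\label{lem:odd} There exist a group $A$ acting on a contractible simplicial complex $X$, and disjoint sets of vertices $I_0,I_1$, each meeting every orbit of vertices, with the following property. If $t\in I_0$, $t'\in I_1$ and $c\in A$, then $\{t,ct'\}$ and $\{t,c^{-1}t'\}$ are not both simplices.
\end{lem}
\begin{proof} The Abelian group $A_0=(\Z/105)^2$ has three non-cyclic Sylow subgroups. By Theorem \ref{thm:oliver}, it acts on a contractible complex $X_0$ without a fixed point in $|X_0|$. Choose $n$ with $3^n\ge n\dim X_0+2$. Let $A=A_0^n$ act on the order complex $X$ of the product poset $X_0^n$. The stabilizer $H$ of a simplex of $X$ fixes it pointwise and has index at least $3^n\ge\dim X+2$.

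Let $\mathbb S$ be the unit sphere of $\{v\in\mathbb R^A\mid\sum_a v(a)=0\}$. For each such $H$, the fixed sphere $\mathbb S^H$ has dimension $[A:H]-2\geq\dim X$. We can therefore construct an equivariant map $\Phi:|X|\to\mathbb S$, one orbit of simplices at a time. The continuous function $h(x)=\Phi(x)(1)$ satisfies $h(a^{-1}x)=\Phi(x)(a)$, so it is not constant on any orbit.

Let $L_0$ and $L_1$ be the sets of points at which $h$ attains its maximum, respectively its minimum, over the orbit of the point. They are closed and disjoint, and both meet every orbit. In the standard invariant metric $d$ of $|X|$ they are at a distance $\delta>0$. Subdivide $X$ barycentrically until its mesh $\mu$ satisfies $(|A|+2)\mu<\delta$, and let $I_i$ be the set of vertices in $L_i$.

If $\{t,ct'\}$ and $\{t,c^{-1}t'\}$ were both simplices, then $d(c^2t',t')\le2\mu$. Since $|A|$ is odd, $c=(c^2)^{(|A|+1)/2}$, which gives $d(ct',t')\le(|A|+1)\mu$. Hence $d(t,t')<\delta$, a contradiction.
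\end{proof}

\begin{prop}\label{prop:tag} There exists a tag.
\end{prop}
\begin{proof} Let $\Lambda$ be a wide contractible Cayley complex on a group $G$. Put $S=S(\Lambda)$ and fix $g\notin SS$. Then
\begin{equation}\label{eq:far}
Sg\cap S=\emptyset\quad\text{and}\quad g^{-1}S\cap S=\emptyset .
\end{equation}

\step{Construction of $\Delta_1$ and $R_1$.} The right translate $\Lambda g$ is a contractible Cayley complex with difference set $g^{-1}Sg$. On $\Gamma_1=G\times G$ define
$$\Delta_1=(\Sigma(G)\boxtimes\Lambda)\cup(\Lambda g\boxtimes\Sigma(G)),\qquad
R_1=\{(\alpha,\beta\cdot(g,g))\mid\alpha,\beta\neq\emptyset,\ \alpha\cup\beta\in\Lambda\boxtimes\Lambda\}.$$
The two parts of $\Delta_1$ and their intersection $\Lambda g\boxtimes\Lambda$ are contractible, so $\Delta_1$ is contractible. So is $R_1$, by Lemma \ref{lem:basic}. The first entry of an element of $R_1$ lies in the first part of $\Delta_1$, and the second entry lies in the second part. Furthermore,
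$$D(R_1)=Sg\times Sg\quad\text{and}\quad S(\Delta_1)=(G\times S)\cup(g^{-1}Sg\times G)$$
are disjoint by \eqref{eq:far}.

\step{Construction of $R_2$.} Take $A,X,I_0,I_1$ from Lemma \ref{lem:odd}. Put $I=I_0\cup I_1$, $\Gamma_2=A\times G^I$ and $V_i=A\times I_i\times G^I$. The group $\Gamma_2$ acts on $V_i$ by left multiplication on the outer coordinates. The equivariant map $f(a,t,y)=(at,y)$ sends each $V_i$ onto the vertex set of the contractible complex $X\boxtimes\Lambda^{\boxtimes I}$. By Lemma \ref{lem:basic}, the invariant bipartite complex
$$Q=\{(\alpha,\beta)\mid f(\alpha)\cup f(\beta)\in X\boxtimes\Lambda^{\boxtimes I}\}$$
on $(V_0,V_1)$ is contractible.

Let $g_t\in G^I$ have coordinate $g$ at $t$ and $1$ elsewhere. Define $\psi(a,t,y)=(a,yg_t)$ and
$$R_2=\{(\psi(\alpha),\psi(\beta))\mid(\alpha,\beta)\in Q\}.$$
This is a bipartite Cayley complex on $\Gamma_2$. Let $(\alpha,\beta)\in Q$, $(a,t,y)\in\alpha$ and $(a',t',y')\in\beta$. The difference of their images is $(c,z)$, where $c=a^{-1}a'$ and $z=g_t^{-1}y^{-1}y'g_{t'}$. By \eqref{eq:far},
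\begin{equation}\label{eq:types}
\{s\in I\mid z_s\notin S\}=\{t,t'\},\qquad\text{and moreover}\qquad\{t,ct'\}\in X .
\end{equation}
As $I_0$ and $I_1$ are disjoint, the two images determine $t$ and $t'$, and hence both triples. So $(\psi(\alpha),\psi(\beta))$ determines $(\alpha,\beta)$. Every pair below it is the image of a pair below $(\alpha,\beta)$. Thus $R_2$ is isomorphic to $Q$, and it is contractible.

Suppose that both $(c,z)$ and $(c^{-1},z^{-1})$ lie in $D(R_2)$. Since $S=S^{-1}$, they give the same $t$ and $t'$ in \eqref{eq:types}. Then $\{t,ct'\}$ and $\{t,c^{-1}t'\}$ are simplices, contrary to Lemma \ref{lem:odd}. Hence $D(R_2)\cap D(R_2)^{-1}=\emptyset$.

\step{Construction of the tag.} Take $\Gamma=\Gamma_1\times\Gamma_2$, $\Delta=\Delta_1\boxtimes\Sigma(\Gamma_2)$ and $R=R_1\boxtimes R_2$. Both complexes are contractible and (T1) holds. The first coordinate separates $D(R)^{\pm1}$ from $S(\Delta)$, and the second separates $D(R)$ from $D(R)^{-1}$. This proves (T2).
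\end{proof}

\section{Proof of Theorem \ref{thm:main} and remarks}\label{sec:main}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
If $K$ is a point we take $Y_K=K$. Otherwise, choose a rooted spanning tree $T$ of $K$. Let $E$ be its set of edges, oriented away from the root. For a vertex $u$, let $\chi_u\in\{0,1\}^E$ be the $1$-chain of the path in $T$ from the root to $u$. The boundary of $\chi_v-\chi_u$ is $v-u$. So this chain vanishes only if $u=v$, and otherwise it determines the ordered pair $(u,v)$.

Fix a tag $(\Gamma,\Delta,R)$. By (T2), there is a function $\omega$ with value $0$ on $S(\Delta)$, $1$ on $D(R)$ and $-1$ on $D(R)^{-1}$.

\step{Construction of $Z$ and properties.} Let $\varphi$ and $p$ be the projections of $\Gamma^E\times V(K)$ onto its first and second factors. For a subset $\zeta$, an edge $e\in E$ and $i\in\{0,1\}$, put
$$\zeta^i_e=\{x_e\mid(x,u)\in\zeta,\ \chi_u(e)=i\}\subseteq\Gamma .$$
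Let $Z$ consist of the non-empty sets $\zeta$ such that $p(\zeta)\in K$ and, for every $e\in E$, one of the following holds:
\begin{itemize}
\item both $\zeta_e^0$ and $\zeta_e^1$ are non-empty and $(\zeta_e^0,\zeta_e^1)\in R$;
\item one of them is empty and the other lies in $\Delta$.
\end{itemize}
By (T1), $Z$ is a simplicial complex. It is invariant under $\Gamma^E$. If $(x,u)$ and $(y,v)$ lie in a common simplex, then
\begin{equation}\label{eq:read}
\omega(x_e^{-1}y_e)=\chi_v(e)-\chi_u(e)\qquad\text{for all }e\in E .
\end{equation}

We claim that $p:Z\to K$ is a simple homotopy equivalence. Fix $\tau\in K$. The map $\zeta\mapsto\zeta\cap(\Gamma^E\times\tau)$ lies below the identity and retracts $p^{-1}(K_{\ge\tau})$ onto $F_\tau=\{\zeta\in Z\mid p(\zeta)=\tau\}$. Let $P_e=R$ if $u\mapsto\chi_u(e)$ is non-constant on $\tau$, and let $P_e=\Delta$ otherwise. The non-empty sets $\zeta_e^i$ define an order-preserving map $F_\tau\to\prod_eP_e$. Its lower fibre over an element $(\alpha_e^i)$ has the maximum
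$$\{(x,u)\mid u\in\tau,\ x_e\in\alpha_e^{\chi_u(e)}\text{ for all }e\in E\}.$$
By Theorem \ref{thm:fibre}, $F_\tau\simeq\prod_eP_e$ is contractible. A second application of that theorem proves the claim. The same argument shows that $Z_T=\{\zeta\in Z\mid p(\zeta)\in T\}$ is homotopy equivalent to $T$, and hence contractible.

\step{Construction of $Y_K$ and properties.} For $e\in E$, let $M_e$ be obtained from $\Delta^{\boxtimes E}$ by replacing the factor indexed by $e$ with $\Sigma(\Gamma)$. These complexes are contractible, and any two of them intersect in the contractible complex $\Delta^{\boxtimes E}$. So their union $M$ is contractible. We define
$$Y_K=M\cup\{\varphi(\zeta)\mid\zeta\in Z\}.$$
This is a Cayley complex on $\Gamma^E$.

Equation \eqref{eq:read} has three consequences.
\begin{itemize}
\item The map $\varphi$ is injective on each simplex of $Z$, because $x=y$ forces $u=v$.
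\item If $p(\zeta)$ has at least two vertices, then $\varphi(\zeta)$ determines $\zeta$. Indeed, for each $x\in\varphi(\zeta)$ there is $y\in\varphi(\zeta)$ for which the chain \eqref{eq:read} is non-zero, and that chain determines the vertex $u$ paired with $x$.
\item We have $\varphi(\zeta)\in M$ if and only if $\zeta\in Z_T$. Indeed, if $\varphi(\zeta)\in M_e$, then all the chains \eqref{eq:read} are supported on $e$, so $p(\zeta)$ is a vertex or the edge $e$. The converse holds by the definition of $Z$.
\end{itemize}
Therefore $\varphi$ induces an isomorphism of CW-complexes $|Z|/|Z_T|\to|Y_K|/|M|$. Collapsing a contractible subcomplex to a point is a simple homotopy equivalence, by the sum theorem for Whitehead torsion \cite[Section 23]{cohen}. Hence $\varphi:Z\to Y_K$ is a simple homotopy equivalence.

\step{Embedding of $K$.} Choose $(\{r_0\},\{r_1\})\in R$, and define $x(u)\in\Gamma^E$ by $x(u)_e=r_{\chi_u(e)}$. The map $u\mapsto(x(u),u)$ is a simplicial section of $p$. Composing it with $\varphi$, we see that $u\mapsto x(u)$ is an injective simplicial map $K\to Y_K$ and a simple homotopy equivalence.

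It remains to see that its image is full. Suppose that $\{x(u)\mid u\in\tau\}\in Y_K$, where $\tau\subseteq V(K)$ has at least two elements. We have $\omega(x(u)_e^{-1}x(v)_e)=\chi_v(e)-\chi_u(e)$. If the simplex lies in $M_e$, this gives $\tau=e$. If it equals $\varphi(\zeta)$, comparison with \eqref{eq:read} gives $\tau=p(\zeta)$. In both cases $\tau\in K$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:class}}]
The components of a vertex-transitive or facet-transitive complex are isomorphic, so (1) and (2) each imply (3). If (3) holds, apply Theorem \ref{thm:main} to one component and take disjoint copies of the result. This gives (1).

Suppose that $Y$ is vertex-transitive. Let $N$ be the nerve of its cover by maximal simplices, which is homotopy equivalent to $Y$. Every simplex of $N$ is contained in one of the simplices $N_v=\{\sigma\text{ maximal}\mid v\in\sigma\}$, and the automorphisms of $Y$ permute these transitively. Thus $N$ is facet-transitive, and (1) implies (2).
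\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:groups}}]
Apply Theorem \ref{thm:main} to a simplicial model of a presentation complex, of a finite classifying space, or of a wedge of Moore spaces.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:finite}}]
Let $K$ be the order complex of the given space. By \cite{mccord}, the face poset of $Y_K$ is a finite $T_0$ space of the required weak homotopy type. Its open points are the vertices of $Y_K$.
\end{proof}

\begin{rem} In \cite{ada} the transitive group can be taken cyclic. This cannot be required in Theorem \ref{thm:main}. If a cyclic group is vertex-transitive on a rationally acyclic complex, then a generator stabilizes a simplex by the Lefschetz theorem, and so the complex is a simplex. This already excludes the homotopy type of the real projective plane.
\end{rem}

\begin{rem} Our construction gives no reason for $Y_K$ to be a clique complex. We do not know whether every finite connected complex is homotopy equivalent to the clique complex of a finite vertex-transitive graph.
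\end{rem}

\end{document}
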